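\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Riem}{\mathrm{Riem}}
\newcommand{\inn}{\!\cdot\!}
\allowdisplaybreaks

\title{\bf Type I effective action without dilaton derivatives\\ at order $\alpha'^2$ and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heterotic/type I duality has been used to find the type I effective action at order $\alpha'$ in a scheme without dilaton derivatives. We prove that the dual of the heterotic sphere-level action admits such a scheme at every order in $\alpha'$, with non-abelian gauge fields included. A version of the result holds for arbitrary parity-even type I couplings at any genus. We then derive in closed form all couplings of the metric, dilaton and R-R two-form at order $\alpha'^2$ in such a scheme. We also show that the standard duality map cannot relate a heterotic and a type I action that are both free of dilaton derivatives, and we find a corrected map that does.
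\end{abstract}

\section{Introduction}

The effective action of string theory is an expansion in $\alpha'$ and in the string coupling, and it is defined only up to field redefinitions. At the sphere level it is convenient to use this freedom so that the dilaton enters the higher-derivative terms only through the factor $e^{-2\Phi}$. Such a scheme is suggested by the sigma model \cite{HT}. It has been constructed at order $\alpha'^3$ in the type II and heterotic theories \cite{G3,PAG}, and an all-order argument for the T-duality completion of the four-derivative terms was given in \cite{Baron}.

In type I theory several powers of $e^\Phi$ occur already at the leading order,
\begin{equation}
\bS^{(0)}=-\frac{2}{\kappa^2}\int d^{10}x\sqrt{-G}\Big[e^{-2\Phi}\Big(R+4(\nabla\Phi)^2-\frac1{12}h^2\Big)-\frac14e^{-\Phi}F^I_{\mu\nu}F^{I\mu\nu}\Big],\qquad h=e^\Phi H .\label{S0}
\end{equation}
The R-R field strength $H$ includes the Yang-Mills (YM) and Lorentz Chern-Simons forms \cite{GS}. When the gauge field vanishes,
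\begin{equation}
H=dB+2a\,\Omega(\omega),\qquad d\Omega=R^\alpha{}_\beta\wedge R^\beta{}_\alpha,\qquad a=\alpha'/8 .\label{H}
\end{equation}
Written in terms of $h$, a coupling from world-sheets of Euler number $\chi$ carries the factor $e^{-\chi\Phi}$. The local, gauge-invariant, bosonic part of the action therefore has the form
\begin{equation}
\bS=\bS^{(0)}-\frac{2}{\kappa^2}\sum_{n\geq1}a^n\sum_\chi\int d^{10}x\sqrt{-G}\,e^{-\chi\Phi}\cL_{n,\chi},\label{exp}
\end{equation}
where $\chi\leq2$, and $\chi\leq1$ for terms that contain $F$.

S-duality relates these fields to the primed fields of the $SO(32)$ heterotic theory \cite{W,PW}:
\begin{equation}
\Phi'=-\Phi,\qquad G'_{\mu\nu}=e^{-\Phi}G_{\mu\nu},\qquad B'=B,\qquad A'=A .\label{map}
\end{equation}
A heterotic sphere-level coupling at order $\alpha'^n$ with $N_F$ YM field strengths goes to $\chi=2-n-N_F/2$. The NS-NS couplings with $n\leq2$ are understood to receive no loop corrections \cite{Ellis,Ts,G}. Granting this and the duality, their images are couplings of type I theory.

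The Weyl rescaling in \eqref{map} produces dilaton derivatives. Garousi \cite{G} removed them at order $\alpha'$ by matching a basis of 42 couplings, and proposed order $\alpha'^2$ as the next step. Two difficulties appear there. The first-order redefinition contributes at second order. Moreover, the gravitational terms have $\chi=0$, so there is no exponential with which to integrate $\nabla\Phi$ by parts. It is thus not evident that the scheme exists at this order.

In Section 2 we prove that it exists at all orders. In Section 3 we find a first-order redefinition simple enough to be carried to the next order, and show that some redefinition is unavoidable. In Section 4 we derive the closed-string couplings at order $\alpha'^2$; the result is \eqref{L2}. Section 5 discusses the scope of the results.

\section{Dilaton derivatives at all orders}

A dot or a square denotes the contraction of all suppressed indices, without factorials, and $X(u,v)=X_{\mu\nu}u^\mu v^\nu$. The symbol $i_v$ contracts $v$ with the first index of a tensor. We abbreviate the quantities that contain dilaton derivatives by
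\[
v_\mu=\nabla_\mu\Phi,\quad V_{\mu\nu}=\nabla_\mu v_\nu,\quad b=\tr V,\quad s=v^2,\quad u=i_vV,\quad Y=i_vh .
\]
The following quantities contain none:
\begin{gather}
p_{\mu\nu}=h_{\mu\alpha\beta}h_\nu{}^{\alpha\beta},\qquad z=\tfrac1{12}h^2,\qquad k_{\mu\nu}=\tfrac18p_{\mu\nu}-\tfrac14zG_{\mu\nu},\nonumber\\
S_{\mu\nu}=-\tfrac12R_{\mu\nu}+k_{\mu\nu},\qquad \sigma=-\tfrac14R-z .\label{defs}
\end{gather}
Note that $\tr S=2\sigma+z$. Let $\cD$ be the covariant derivative that ignores the exponential in $h$, so that $\cD^jh=e^\Phi\nabla^jH$. Let $N$ be the operator that multiplies a monomial by its degree in $h$. Then $\nabla=\cD+vN$. We write $\simeq$ for equality up to terms that become total derivatives on multiplication by $\sqrt{-G}e^{-\chi\Phi}$, so that
\begin{equation}
\cD_\mu X^\mu+v_\mu(N-\chi)X^\mu\simeq0 .\label{ibp}
\end{equation}
The leading-order field equations are equivalent to
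\begin{gather}
V_{\mu\nu}=S_{\mu\nu}+O(e^\Phi F^2),\qquad s=\sigma+O(e^\Phi F^2),\nonumber\\
\cD^\mu h_{\mu\alpha\beta}=0,\qquad (\nabla^\mu-v^\mu)F_{\mu\nu}=O(hF),\label{eom}
\end{gather}
where the omitted terms are algebraic and $\nabla$ is also gauge covariant.

We treat the YM coupling $g=1/\sqrt{\alpha'}$ as an independent constant. We give dimension one to $\nabla,v,h,F,g$ and dimension two to the curvature. Each $\cL_{n,\chi}$ is then a polynomial of dimension $2n+2$. We will show that local redefinitions, taken order by order in $\alpha'$ and preserving the form \eqref{exp}, achieve the following.

\begin{itemize}
\item[(A)] {\it In any action \eqref{exp} without the Levi-Civita tensor, every $\cL_{n,\chi}$ can be made a polynomial in the Riemann tensor, $h$, $F$ and their $\nabla$-derivatives.}
\item[(B)] {\it Suppose in addition that $\chi\leq2-n$ for all terms, and $\chi\leq1-n$ for those containing $F$. Then the same holds with $\cD$ in place of $\nabla$. The dilaton is then not differentiated in any higher-derivative term, even inside $h$.}
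\end{itemize}
The dual of the complete heterotic sphere-level action satisfies the hypothesis of (B), since $\chi=2-n-N_F/2$. For odd $N_F\geq3$, where $n$ is a half-integer, one writes $\alpha'^n=g\,\alpha'^{n+1/2}$.

Fix $n$, and first allow the use of \eqref{eom}. Call a {\it factor} any derivative, of order zero or higher, of the Riemann tensor, $h$ or $F$. A monomial has at most $2n+2$ factors. By descending induction on their number, it suffices to reduce a monomial modulo monomials with more factors, however many $v$'s these contain. Denote this equivalence by $\equiv$. Under it covariant derivatives commute. By \eqref{eom}, $\nabla v$ and $v^2$ are also negligible, so $v$ behaves as a constant null vector.

Every contraction of $v$ with a factor can now be traded for a derivative, by means of
\begin{align}
v^\mu R_{\mu\nu\alpha\beta}&\equiv\tfrac12\nabla^\mu R_{\mu\nu\alpha\beta},&
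v^\mu F_{\mu\nu}&\equiv\nabla^\mu F_{\mu\nu},&
v^\mu h_{\mu\alpha\beta}&\equiv\nabla^\mu h_{\mu\alpha\beta},\label{c1}\\
v\inn\nabla R_{\mu\nu\alpha\beta}&\equiv\tfrac12\nabla^2R_{\mu\nu\alpha\beta},&
v\inn\nabla F_{\mu\nu}&\equiv\nabla^2F_{\mu\nu},&
v\inn\nabla h_{\mu\alpha\beta}&\equiv\tfrac12\nabla^2h_{\mu\alpha\beta}.\label{c2}
\end{align}
The curvature relations are familiar from gradient Ricci solitons \cite{Ham}. The first relation in \eqref{c1} follows from $R_{\mu\nu\alpha\beta}v^\beta=2\nabla_{[\mu}V_{\nu]\alpha}\equiv-\nabla_{[\mu}R_{\nu]\alpha}$ and the contracted Bianchi identity. The other two are field equations. Next, if a tensor-valued two-form obeys $\nabla_{[\rho}X_{\mu\nu]}=0$ and $v^\mu X_{\mu\nu}\equiv c\nabla^\mu X_{\mu\nu}$, then
\[
v\inn\nabla X_{\mu\nu}=v^\rho(\nabla_\mu X_{\rho\nu}-\nabla_\nu X_{\rho\mu})\equiv c\nabla^\rho(\nabla_\mu X_{\rho\nu}-\nabla_\nu X_{\rho\mu})=c\nabla^2X_{\mu\nu}.
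\]
This gives the first two relations in \eqref{c2}. Finally, $dH\equiv0$ and $\nabla^\mu H_{\mu\alpha\beta}=0$ imply $\nabla^2(e^{-\Phi}h)\equiv0$, which is the third.

In a scalar without the Levi-Civita tensor, each $v$ is contracted with another $v$ or with a factor. In the first case the monomial is negligible. In the second, we move $v$ through the derivatives and apply \eqref{c1} or \eqref{c2}. This lowers the degree in $v$ at a fixed number of factors. Repeating the step gives the form (A).

For (B) we take $\cD^jh$ as the three-form factors. If $N\neq\chi$, equation \eqref{ibp} lowers the degree in $v$ modulo monomials with more factors. If $N=\chi=0$, the monomial contains no $h$, and the relations for the curvature and $F$ do the same. Since $\chi\leq2-n$, the only other case is $N=\chi=n=1$ with no $F$. Such a monomial has the structure $vvvH$, $vv\nabla H$, $v\nabla\nabla H$ or $v\,\Riem\,H$ if it contains $v$. These vanish by antisymmetry, by $\nabla^\mu\nabla^\nu H_{\mu\nu\rho}=0$, or by the cyclic identity. This gives the form (B).

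It remains to justify the use of \eqref{eom}. After integration by parts, the discarded terms are linear in the leading field equations. A redefinition of order $a^n$ cancels them and otherwise changes only higher orders. As usual, $B$ is shifted along with the connections so that $H$ changes covariantly. The term $a\,d\Omega$ in $dH$ also affects only the next order.

The bounds on $\chi$ survive these steps. In \eqref{eom} and in the Bianchi identity for $h$, a power of $e^\Phi$ accompanies every power of $a$, and also accompanies $F$ whenever it enters a term that had none. In case (B), comparison with \eqref{S0} shows that $\delta G$, $\delta\Phi$, $e^\Phi\delta B$ and $\delta A$ carry at least $n$ powers of $e^\Phi$. The first three carry at least $n+1$ if they contain $F$. Substituting them therefore preserves the bounds. In case (A) the same holds with $0$ and $1$ in place of $n$ and $n+1$. Induction on $n$ completes the proof.

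\section{Heterotic/Type I duality at order $\alpha'$}

We now set $F=0$. Through order $\alpha'^2$, the heterotic action is that of Bergshoeff and de Roo \cite{BdR} (see also \cite{HWZ}),
\begin{equation}
\bS_{\rm het}=-\frac2{\kappa^2}\int d^{10}x\sqrt{-G'}e^{-2\Phi'}\Big[R'+4(\nabla\Phi')^2-\frac1{12}\hat H^2+aR_{\mu\nu\alpha\beta}(\hat\omega)R^{\mu\nu\alpha\beta}(\hat\omega)\Big],\label{BdR}
\end{equation}
where $\hat\omega_{\mu\alpha\beta}=\omega'_{\mu\alpha\beta}-\frac12\hat H_{\mu\alpha\beta}$ and $\hat H=dB+2a\Omega(\hat\omega)$. We will use their lemma \cite{BdR,And}: the variation of \eqref{BdR} with respect to $\hat\omega$, regarded as an independent field, is $a$ times a combination of the leading field equations and their derivatives, up to $O(a^2)$.

Define the type I tensors
\begin{gather}
U_{\mu\nu\alpha\beta}=\tfrac14(h_{\mu\alpha}{}^\gamma h_{\nu\gamma\beta}-h_{\nu\alpha}{}^\gamma h_{\mu\gamma\beta}),\qquad Z_{\mu\nu\alpha\beta}=\cD_{[\mu}h_{\nu]\alpha\beta},\nonumber\\
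r=\Riem+U-Z,\qquad \Theta_{\mu\nu\rho}=3h_{[\mu}{}^{\alpha\beta}\big(\Riem+\tfrac13U-\tfrac12Z\big)_{\nu\rho]\alpha\beta}.\label{rT}
\end{gather}
Let $Z',r',\Theta'$ be the same expressions built from $G'$, $\nabla'$ and $H$. Then $r'$ is the curvature of $\omega'-\frac12H$, and $\Omega(\omega'-\frac12H)=\Omega(\omega')+\Theta'$ up to an exact form. The difference $\Omega(\omega')-\Omega(\omega)$ is also exact \cite{CS}. We absorb both exact forms in $B$.

By the lemma, replacing $\hat H$ by $H$ inside $\hat\omega$ amounts to a redefinition of order $a^2$. The bracket in \eqref{BdR} thus becomes
\begin{equation}
L_0+aL_1-\tfrac13a^2\Theta'^2,\qquad L_1=r'^2-\tfrac13H\inn\Theta',\label{cov}
\end{equation}
where $L_0$ is the leading Lagrangian with the field strength \eqref{H}. We will not use the Bianchi identity of $H$ in this section, since it would generate terms of order $a^2$.

Expanding $L_1$, as in the comparison with the Metsaev-Tseytlin action \cite{MT,CRP}, gives
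\[
L_1=\Riem'^2-\tfrac32R'^{\mu\nu\alpha\beta}H_{\mu\nu}{}^\gamma H_{\alpha\beta\gamma}+Z'^2+\cdots .
\]
The omitted terms have the structures $H^4$ and $H^2dH$, and are Weyl covariant. We refer primed tensors to orthonormal frames and suppress a factor $e^{\Phi/2}$ for each unit of dimension. The map \eqref{map} gives $\omega'_{\mu\alpha\beta}=\omega_{\mu\alpha\beta}-G_{\mu[\alpha}v_{\beta]}$, and hence
\begin{align}
\Riem'&=\Riem+G\odot Q,& Q&=\tfrac12V+\tfrac14vv-\tfrac18sG,\nonumber\\
Z'&=Z+W+\tfrac14G\odot Y,& W_{\mu\nu\alpha\beta}&=v_{[\mu}h_{\nu]\alpha\beta}-v_{[\alpha}h_{\beta]\mu\nu}.\label{weyl}
\end{align}
Here $(G\odot X)_{\mu\nu\alpha\beta}=G_{\mu\alpha}X_{\nu\beta}-G_{\nu\alpha}X_{\mu\beta}-(\alpha\leftrightarrow\beta)$.

Put $j_\mu=h^{\nu\alpha\beta}\cD_\nu h_{\mu\alpha\beta}$. Using $W^2=12sz+Y^2$, $W^\mu{}_{\nu\mu\beta}=-Y_{\nu\beta}$ and $2Z\inn W=v\inn(6\cD z+j)$, we find
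\begin{align*}
\Riem'^2-\Riem^2&=4\Ric\inn V+2\Ric(v,v)-Rs+8V^2+8u\inn v+b^2-8bs+9s^2,\\
Z'^2-Z^2&=v^\mu(6\cD_\mu z+2j_\mu-\cD^\nu p_{\mu\nu})+12sz+Y^2 .
\end{align*}
The $R'HH$ term changes by $-6Q\inn p=-3V\inn p-\frac32Y^2+9sz$. At $\chi=1$, equation \eqref{ibp} yields
\begin{gather*}
2u\inn v\simeq s^2-bs,\qquad V^2\simeq b^2-bs+u\inn v-\Ric(v,v),\qquad \Ric\inn V\simeq\Ric(v,v)+\tfrac12R(b-s),\\
v^\mu\cD^\nu p_{\mu\nu}\simeq-V\inn p-Y^2,\qquad \nabla^2R\simeq R(s-b),\qquad \cD^2z\simeq z(b+s).
\end{gather*}
Therefore
\begin{align}
L_1\simeq{}&r^2-\tfrac13h\inn\Theta-6\cD^2z-2\cD\inn j-2\Ric(v,v)+2Rb-3Rs\nonumber\\
&+9b^2-24bs+17s^2-2V\inn p+\tfrac12Y^2+21sz .\label{L1raw}
\end{align}

Let $e^{-2d}=\sqrt{-G'}e^{-2\Phi'}$ and $\delta G'_{\mu\nu}=\gamma_{\mu\nu}$. The variation of the leading action has the integrand $-\gamma^{\mu\nu}\cE_{\mu\nu}-2\,\delta d\,\cE_d$, where, in type I variables,
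\begin{equation}
\cE_{\mu\nu}=R_{\mu\nu}+2V_{\mu\nu}+(\tfrac12b-s)G_{\mu\nu}-\tfrac14p_{\mu\nu},\qquad \cE_d=R+5b-6s-z .\label{E}
\end{equation}
The terms $\Ric(v,v)$, $Y^2$ and $V\inn p$ in \eqref{L1raw} are reproduced by the sum of
\begin{align*}
-2\cE(v,v)&\simeq-2\Ric(v,v)+bs+\tfrac12Y^2,\\
8(V-S)^2&\simeq8S^2+4R(b-s)+8b^2-12bs+4s^2-2V\inn p+4bz .
\end{align*}
After this sum is subtracted, the remaining dilaton derivatives form the polynomial
\[
q=-2Rb+Rs+b^2-13bs+13s^2+21sz-4bz .
\]
The combinations $x=b-2\sigma-z$ and $y=s-\sigma$ vanish on shell, and $3x-2y=2\cE_d-\cE^\mu{}_\mu$. Substituting $R=-4(\sigma+z)$, one verifies the identity
\begin{align*}
q={}&\tfrac72R(s-b)+\tfrac{38}5z(b+s)-11\sigma^2-\tfrac{134}5\sigma z-\tfrac{83}5z^2\\
&-\lambda(3x-2y)+x^2-13xy+13y^2,
\end{align*}
where
\begin{equation}
\lambda=5\sigma+\tfrac{26}5z .\label{lam}
\end{equation}

The terms $-2\cE(v,v)-\lambda(3x-2y)$ are cancelled by $a$ times the variation
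\begin{equation}
\gamma_{\mu\nu}=-2v_\mu v_\nu+e^\Phi\lambda\,G'_{\mu\nu},\qquad \delta d=-e^\Phi\lambda .\label{eta}
\end{equation}
The terms quadratic in $V-S$, $x$ and $y$ are cancelled by a further variation that vanishes on shell. Up to that variation and terms of order $a^2$, the duality map becomes
\begin{equation}
G'_{\mu\nu}=e^{-\Phi}G_{\mu\nu}+a(\lambda G_{\mu\nu}-2v_\mu v_\nu),\qquad \Phi'=-\Phi+\tfrac12a\,e^\Phi(3\lambda-s),\label{newmap}
\end{equation}
and the four-derivative type I Lagrangian is
\begin{equation}
\cL_{1,1}=r^2-\tfrac13h\inn\Theta-8S^2+\tfrac72\nabla^2R+\tfrac85\cD^2z-2\cD\inn j-11\sigma^2-\tfrac{134}5\sigma z-\tfrac{83}5z^2 .\label{L1}
\end{equation}
This scheme differs from the one in \cite{G}. As a check, for $h=0$ the relations above give $\nabla^2R\simeq\frac14R^2$ and $\Ric^2\simeq\frac18R^2$ on shell. Then \eqref{L1} and the couplings $\Riem^2-\Ric^2+\frac1{16}R^2$ of \cite{G} both reduce to $\Riem^2-\frac1{16}R^2$.

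The map \eqref{map} can be kept uncorrected if one allows a change of scheme on one side \cite{Ts,G}. However, {\it it cannot relate two four-derivative actions that are both free of dilaton derivatives}. To see this, consider the terms without $H$ and $F$. The general heterotic candidate is
\[
c_0\,{\rm Weyl}'^2+c_1\Ric'^2+c_2R'^2+c_3\nabla'^2R' .
\]
Modulo total derivatives, a basis of couplings is $\Riem^2$, $\Ric^2$, $R^2$, $\Ric(v,v)$, $Rb$, $Rs$, $b^2$, $bs$, $s^2$, as in \cite{MT}. The type I couplings without dilaton derivatives span the first three and $R(b-s)$.

The Weyl term maps to itself. The coefficient of $\Ric(v,v)$ in the image is $-4c_1$, so $c_1=0$. Since $R'=R+9(b-2s)$ and $\nabla'^2R'\simeq2R'(b-2s)$, the absence of $b^2$ requires $2c_3=-9c_2$. This leaves $c_2R^2+9c_2R(b-2s)$, so $c_2=0$. The three-graviton amplitude then fixes $c_0=1$.

The candidate now differs from the string result by $\Riem'^2-{\rm Weyl}'^2=\frac12\Ric'^2-\frac1{36}R'^2$. On shell, $R'_{\mu\nu}=-2\nabla'_\mu\nabla'_\nu\Phi'$, $\nabla'^\mu(e^{-2\Phi'}R'_{\mu\nu})=0$ and $R'=-4(\nabla\Phi')^2$. The difference is therefore $-\frac49(\nabla\Phi')^4$ up to a total derivative. It changes the four-dilaton amplitude, so no candidate survives.

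\section{Heterotic/Type I duality at order $\alpha'^2$}

After the redefinition, the Lagrangian at order $a^2$ is
\begin{equation}
\Lambda=-\tfrac13\Theta'^2+\delta L_1+L_0^{(2)} .
\end{equation}
Here $\delta$ is the variation \eqref{eta}, including that of the measure, and $L_0^{(2)}$ is the part of the leading action quadratic in \eqref{eta}. The variation of the Chern-Simons form in $H$ is counted in $\delta L_1$. A redefinition of order $a^2$ removes anything that vanishes on shell. Throughout this section we may therefore use
\[
V=S,\qquad s=\sigma,\qquad b=2s+z,\qquad \cD^\mu h_{\mu\alpha\beta}=0,\qquad dH=0 .
\]
In particular, the part of the first-order redefinition omitted from \eqref{eta} does not contribute.

By the lemma, only the measure and the explicit inverse metrics need to be varied in $L_1$, with the forms $H$, $\Theta'$ and $r'^{\alpha\beta}$ held fixed. In $r'^2$ the terms proportional to $\lambda$ cancel between the measure and the two inverse metrics. This is the reason for choosing \eqref{eta}. We obtain
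\begin{equation}
\Lambda=-\tfrac13\Theta'\inn(\Theta'-\lambda h+2v\wedge Y)+4(i_vr')^2+L_0^{(2)},\label{Lam}
\end{equation}
where $(v\wedge Y)_{\mu\nu\rho}=3v_{[\mu}Y_{\nu\rho]}$. We evaluate the three terms in turn. They have $\chi=0$.

Inserting \eqref{weyl} in \eqref{rT} gives $\Theta'=\theta+v\wedge Y-i_v\Xi$, where
\begin{equation}
\theta_{\mu\nu\rho}=\Theta_{\mu\nu\rho}+6h_{\alpha[\mu\nu}S_{\rho]}{}^\alpha-\tfrac32\sigma h_{\mu\nu\rho},\qquad \Xi_{\alpha\mu\nu\rho}=3h_{\beta\alpha[\mu}h^\beta{}_{\nu\rho]} .\label{theta}
\end{equation}
The tensor $\Xi$ is totally antisymmetric, and $i_v\Xi$ is orthogonal to $h$ and to $v\wedge Y$. Also, $(v\wedge Y)\inn h=3Y^2$ and $(v\wedge Y)^2=3sY^2$. The first term in \eqref{Lam} is therefore
\begin{equation}
-\tfrac13\theta\inn(\theta-\lambda h)+\tfrac23\theta\inn i_v\Xi-4Y\inn i_v\theta-\tfrac13(i_v\Xi)^2+(\lambda-3s)Y^2 .\label{p1}
\end{equation}

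For the second term, \eqref{weyl} gives $i_vr'=i_vr+\frac12P$, with
\[
P_{\nu\alpha\beta}=-sh_{\nu\alpha\beta}+v_\nu Y_{\alpha\beta}+\big[v_\alpha(V+\tfrac12Y)_{\nu\beta}-G_{\nu\alpha}u_\beta-(\alpha\leftrightarrow\beta)\big].
\]
Write $I=R_{\mu\nu\alpha\beta}v^\mu v^\alpha V^{\nu\beta}$ and $(VYY)=V^{\alpha\beta}Y_{\alpha\gamma}Y_\beta{}^\gamma$. On shell, $j=2\cD z$ and $r^\mu{}_{\nu\mu\beta}=-2V_{\nu\beta}-\frac12zG_{\nu\beta}$. Hence
\begin{align*}
P^2&=12s^2z+\tfrac32sY^2+2sV^2+12u^2+4b\,u\inn v,\\
P\inn i_vr&=2s\,v\inn\cD z+2I-\tfrac12(VYY)+\tfrac12v^\mu v^\nu Y^{\alpha\beta}\cD_\mu h_{\nu\alpha\beta}-4u^2-z\,u\inn v .
\end{align*}
The divergence of $Y^2v^\mu$ shows that $v^\mu v^\nu Y^{\alpha\beta}\cD_\mu h_{\nu\alpha\beta}\simeq-(\frac12b+s)Y^2-p(u,v)$. Thus
\begin{align}
4(i_vr')^2\simeq{}&4(i_vr)^2+8I-4u^2+8s\,u\inn v+2sV^2+8s\,v\inn\cD z\nonumber\\
&-2(VYY)-2p(u,v)-(\tfrac52s+z)Y^2+12s^2z .\label{p2}
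\end{align}

The third term is simplest in the heterotic frame. In this paragraph only, derivatives and contractions are those of $G'$, the quantities $p,z,Y$ are built from $H$, and $\lambda$ stands for $e^\Phi\lambda$. Put $\hat\nabla=\nabla+2v$. The linearized field equations are
\begin{align*}
\delta\cE_{\mu\nu}={}&-\tfrac12\hat\nabla^\alpha\nabla_\alpha\gamma_{\mu\nu}-R'_{\mu\alpha\nu\beta}\gamma^{\alpha\beta}+\nabla_{(\mu}\hat\nabla^\alpha\gamma_{\nu)\alpha}+2\nabla_\mu\nabla_\nu\delta d\\
&+\tfrac14p_{\alpha(\mu}\gamma_{\nu)}{}^\alpha+\tfrac12\gamma^{\alpha\beta}H_{\mu\alpha\rho}H_{\nu\beta}{}^\rho,\\
\delta\cE_d={}&\hat\nabla^\mu\hat\nabla^\nu\gamma_{\mu\nu}+4\hat\nabla^\mu\nabla_\mu\delta d .
\end{align*}
They give
\begin{align*}
L_0^{(2)}\simeq{}&-\tfrac14(\nabla\gamma)^2+\tfrac12(\hat\nabla^\mu\gamma_{\mu\nu})^2+2(\hat\nabla^\mu\gamma_{\mu\nu})\nabla^\nu\delta d+4(\nabla\delta d)^2\\
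&+\big(\tfrac12R'_{\mu\alpha\nu\beta}-\tfrac14H_{\mu\alpha\rho}H_{\nu\beta}{}^\rho\big)\gamma^{\mu\nu}\gamma^{\alpha\beta}-\tfrac18p^{\mu\nu}\gamma_{\mu\alpha}\gamma_\nu{}^\alpha .
\end{align*}
Let $V'=\nabla v$, $w=i_vV'$ and $m=\nabla\lambda$. On shell, $\Ric'=2V'+\frac14p$ and $\hat\nabla\inn v=z$, which imply $\hat\nabla\inn w=V'^2+v\inn\nabla z+\frac14Y^2$. For the variation \eqref{eta},
\[
(\nabla\gamma)^2=8sV'^2+8w^2-8w\inn m+10m^2,\qquad \hat\nabla^\mu\gamma_{\mu\nu}=m_\nu-2w_\nu+2(\lambda-z)v_\nu .
\]
The terms $m^2$ and $w^2$ cancel. Integrating the remaining $m$'s by parts, we find
\begin{align*}
L_0^{(2)}&\simeq-2sV'^2+4w\inn m-2(\lambda-z)v\inn m+(4z-8\lambda)w\inn v+(\lambda-\tfrac12s)Y^2\\
&\qquad-2\lambda^2z-4\lambda sz+2sz^2\\
&\simeq-(2s+4\lambda)V'^2-6\lambda\,v\inn\nabla z+(4z-8\lambda)w\inn v-\tfrac12sY^2-\lambda z(\lambda+2z+4s)+2sz^2 .
\end{align*}

To return to the type I frame, we set $V'=V+vv-\frac12sG$ and replace $v\inn\nabla z$ by $v\inn\cD z+3sz$. This gives
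\begin{align}
L_0^{(2)}\simeq{}&-(2s+4\lambda)V^2+4(z-s-4\lambda)u\inn v-6\lambda\,v\inn\cD z-\tfrac12sY^2\nonumber\\
&-s^3+4s^2z+2sz^2-\lambda(6s^2+18sz+2z^2+\lambda z).\label{p3}
\end{align}

We now add \eqref{p1}, \eqref{p2} and \eqref{p3}. Once $V$ and $s$ are replaced by $S$ and $\sigma$, the terms that contain $v$ but no $h$ all lie in
\begin{equation}
4(i_vr)^2+8I-4u^2-76s\,u\inn v .\label{res}
\end{equation}
These are the terms with $N=\chi=0$. The Ricci identity $v^\mu R_{\mu\nu\alpha\beta}=\nabla_\beta S_{\alpha\nu}-\nabla_\alpha S_{\beta\nu}$ and the relation $\nabla S=\cD S+2vk$ give $i_vr=C+i_vK$, where
\begin{equation}
C_{\nu\alpha\beta}=\cD_\beta S_{\alpha\nu}-\cD_\alpha S_{\beta\nu},\qquad K_{\mu\nu\alpha\beta}=(U-Z)_{\mu\nu\alpha\beta}-2G_{\mu\alpha}k_{\nu\beta}+2G_{\mu\beta}k_{\nu\alpha}.\label{CK}
\end{equation}
Every term of $K$ contains $h$. For the rest of \eqref{res} we use the same Ricci identity, $\nabla s=2u$, and
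\[
\nabla^\nu V_{\mu\nu}=\nabla_\mu b+R_{\mu\nu}v^\nu=2u_\mu+\cD_\mu z+\tfrac32zv_\mu+\tfrac14p_{\mu\nu}v^\nu .
\]
One integration by parts in each term yields
\begin{align*}
I&=V^{\mu\nu}\nabla_\mu u_\nu-\tr V^3-\tfrac12v\inn\nabla V^2\\
&\simeq-\tr V^3+\tfrac12bV^2-2u^2-u\inn\cD z-\tfrac32z\,u\inn v-\tfrac14p(u,v),\\
u^2&\simeq-\tfrac12s\big(V^2+2u\inn v+v\inn\cD z+\tfrac32sz+\tfrac14Y^2\big),\qquad s\,u\inn v\simeq-\tfrac14bs^2 .
\end{align*}
Consequently,
\begin{align*}
8I-4u^2-76s\,u\inn v\simeq{}&-8\tr V^3+(18s+4z)V^2+28s^3+29s^2z+10s\,v\inn\cD z\\
&-8u\inn\cD z-12z\,u\inn v-2p(u,v)+\tfrac52sY^2 .
\end{align*}

Collecting terms, we have $\Lambda\simeq T+v\inn J+M(v,v)$, where
\begin{align}
T={}&4C^2-8\tr S^3+(18\sigma+4z-4\lambda)S^2-\tfrac13\theta\inn(\theta-\lambda h)\nonumber\\
&+27\sigma^3+45\sigma^2z+2\sigma z^2-\lambda(6\sigma^2+18\sigma z+2z^2+\lambda z),\nonumber\\[3pt]
J_\mu={}&8K_{\mu\nu\alpha\beta}C^{\nu\alpha\beta}+\tfrac23\Xi_{\mu\nu\alpha\beta}\theta^{\nu\alpha\beta}+(18\sigma-6\lambda)\cD_\mu z-8S_\mu{}^\nu\cD_\nu z,\label{TJM}\\[3pt]
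M_{\mu\nu}={}&4K_{\mu\alpha\beta\gamma}K_\nu{}^{\alpha\beta\gamma}-\tfrac13\Xi_{\mu\alpha\beta\gamma}\Xi_\nu{}^{\alpha\beta\gamma}-4h_{(\mu}{}^{\alpha\beta}\theta_{\nu)\alpha\beta}-2S^{\alpha\beta}h_{\mu\alpha\gamma}h_{\nu\beta}{}^\gamma\nonumber\\
&-4S_{(\mu}{}^\alpha p_{\nu)\alpha}-\tfrac{456}5zS_{\mu\nu}+(\lambda-\tfrac72\sigma-z)p_{\mu\nu}.\nonumber
\end{align}
Every monomial in $J$ and $M$ contains $h$, so $N$ is invertible on them. Equation \eqref{ibp} then gives $v\inn J\simeq-\cD^\mu N^{-1}J_\mu$ and $M(v,v)\simeq-S\inn N^{-1}M-v^\mu\cD^\nu N^{-1}M_{\mu\nu}$. Applying it once more to the last term, we arrive at the six-derivative Lagrangian
\begin{equation}
\boxed{\;\cL_{2,0}=T-\cD^\mu\big(N^{-1}J_\mu\big)-S^{\mu\nu}\big(N^{-1}M_{\mu\nu}\big)+\cD^\mu\cD^\nu\big(N^{-2}M_{\mu\nu}\big).\;}\label{L2}
\end{equation}
Here $N^{-1}$ divides each monomial by its number of $h$'s. All ingredients are defined in \eqref{defs}, \eqref{rT}, \eqref{lam}, \eqref{theta} and \eqref{CK}, and none contains a derivative of $\Phi$. The closed-string action dual to \eqref{BdR} is
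\begin{equation}
\bS_{\rm type\,I}=\bS^{(0)}-\frac2{\kappa^2}\int d^{10}x\sqrt{-G}\Big[\frac{\alpha'}8e^{-\Phi}\cL_{1,1}+\frac{\alpha'^2}{64}\cL_{2,0}\Big]+O(\alpha'^3).\label{final}
\end{equation}
Its Chern-Simons couplings enter through \eqref{H}. The part of \eqref{L2} independent of $H$ is
\begin{equation}
\cL_{2,0}\big|_{H=0}=\nabla^\mu R_{\mu\nu\alpha\beta}\nabla_\rho R^{\rho\nu\alpha\beta}+R_\mu{}^\nu R_\nu{}^\rho R_\rho{}^\mu+\tfrac18RR_{\mu\nu}R^{\mu\nu}+\tfrac3{64}R^3 .\label{grav}
\end{equation}
It vanishes on Ricci-flat spaces, in agreement with the absence of a Riemann-cubed coupling \cite{Ts}.

As a check, take $H=0$, $ds'^2=dt^2+\sum_{i=1}^9e^{2l_it}dx_i^2$ and $\Phi=ct$. This solves the leading equations when $\sum l_i=-2c$ and $\sum l_i^2=0$. Complex $l_i$ are admissible because our identities are polynomial. The heterotic measure and frame components are constant, so all the total derivatives we dropped vanish. Equation \eqref{Lam} gives $\Lambda=8c^2\sum l_i^4$ directly. In the type I frame,
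\[
\sigma=c^2,\quad S^2=\tfrac12c^4,\quad \tr S^3=c^3\textstyle\sum l_i^3-\frac12c^6,\quad C^2=2c^2\big(\sum l_i^4+c\sum l_i^3\big).
\]
Then $T=4C^2-8\tr S^3-2\sigma S^2-3\sigma^3$ takes the same value. This value is generically non-zero, so \eqref{grav} cannot be removed by a redefinition of order $\alpha'^2$ together with total derivatives.

\section{Discussion}

We have shown that a scheme without dilaton derivatives, found at order $\alpha'$ in \cite{G}, exists to all orders for the dual of the heterotic sphere-level action. We have also obtained its closed-string couplings at order $\alpha'^2$. The equivalence of \eqref{final} and \eqref{BdR} is a statement about local actions. Reading \eqref{final} as the type I action uses S-duality and non-renormalization, just as at order $\alpha'$. Beyond $\alpha'^2$, the image of the sphere-level action is no longer the full type I action. There the relevant result is (A), which does not rely on duality.

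The proof of (A) also constrains parity-odd couplings. After the reduction, a surviving $v$ must be contracted with the Levi-Civita tensor. The term is then $e^{-\chi\Phi}d\Phi\wedge X_9$, where the nine-form $X_9$ contains no $v$. For $\chi\neq0$ this is equivalent to $\chi^{-1}e^{-\chi\Phi}dX_9$, so an exception can occur only at $\chi=0$. The Green-Schwarz counterterm and the non-analytic terms from massless loops are not of the form \eqref{exp}, and we have not treated them.

We have not listed the six-derivative couplings that contain YM fields. They are covered by (B), whose proof is a finite algorithm that can be applied to the heterotic couplings of \cite{G6}. It takes monomials containing $F$ to monomials containing $F$, so \eqref{final} is the $F$-independent part of a complete action without dilaton derivatives. It would be interesting to work out the YM terms, and to compare \eqref{final} with type I amplitudes at Euler number zero.

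\end{document}
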